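# How many scores? A critical dimension for the specification sensitivity of matching estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

Matching on a propensity score, or on a propensity and a prognostic score, is meant to make causal estimates less dependent on modeling choices. Existing limit theory studies one prespecified score model at a time. We study many specifications jointly and prove an impossibility theorem that does not depend on the matching algorithm or on how survey weights are used.

Suppose an outcome-blind procedure retains the treated units, has effective sample size of order $n$, and matches on $d\le2$ fitted scores at mean distance at most $Ln^{-1/d}$. Across $K$ fits that share few neighbors, its estimates must spread over at least $\delta\sqrt{\log K/n}$. The best possible $\delta$ has order $1/L$ for one score and $\exp\{-\Theta(L^2)\}$ for two. For three or more scores no such bound holds.

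As a consequence, choosing which of $p$ pure-noise covariates to include in the propensity model moves propensity score matching and weighted double score matching by order $\sqrt p$ standard errors. This happens in arbitrarily large samples and with correctly specified models. The same choice has no first-order effect on inverse probability weighting.

## 1 Introduction

Matching is widely used to estimate causal effects from observational data. Because close matches on many covariates are rarely available, units are usually matched on a fitted propensity score [1]. Double score matching adds a prognostic score [2], which can protect against misspecification of either model [3–5]. Two arguments are commonly made for these designs. They can be built largely without the outcomes [6], and they reduce the dependence of conclusions on modeling choices [7].

The score model is itself a choice. The analyst selects covariates and, in a complex survey, decides whether the fit should use the survey weights [8]. Abadie and Imbens [9] derived the limit law of matching on one estimated score, and Yang and Zhang [5] treated the double score. Zeng et al. [10] developed weighted double score matching (WDSM) for surveys and proved its asymptotic normality. Each result concerns a single specification. None says whether statistically equivalent specifications give nearly the same answer on the same data.

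There is evidence that they do not. King and Nielsen [11] argued that propensity score matching can increase model dependence. Morucci and Rudin [12] computed the range of estimates over equally well balanced matchings. Komen et al. [13] and Liao and Zigler [14] studied variation across matched designs by simulation. Galvao et al. [15] gave a deterministic example in which a root-$n$ change of the coefficients changes the matches. This work leaves open how large the sensitivity is in large samples, whether a second score removes it, and whether a better algorithm could.

We answer these questions. First, we prove a lower bound for all procedures that match closely on one or two scores, including procedures that coordinate their matches across specifications. Second, we show that its dependence on the matching distance is sharp and that two is the last dimension in which it holds. Finally, we apply it to standard propensity score matching, to WDSM and to the survey jackknife.

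The role of dimension two comes from the optimal matching theorem of Ajtai, Komlós and Tusnády [16]. The same threshold governs whether transport at finite cost preserves small density fluctuations of a point process [17]. Smirnov and Vershynin [18] showed that discarding a few points can greatly improve the agreement of two samples. Our argument shows that such adjustments are unavoidable, and that those required by different scores point in nearly orthogonal directions.

Section 2 gives notation and assumptions. Section 3 states the lower bound and its converse, Section 4 gives applications, and Section 5 concludes. Proofs are in the Appendix.

## 2 Notation and Assumptions

### 2.1 Setup

As in [10], the observations $(X_i,Z_i,Y_i)$, $i\le n$, are independent draws from the law of a sampled unit. Here $Z_i\in\{0,1\}$ is the treatment and $Y_i$ is an integrable outcome. Survey weights $W_i$ are functions of $(X_i,Z_i)$, which covers prospective and retrospective sampling. Put $\mu_i=E(Y_i\mid X_i,Z_i)$ and $\varepsilon_i=Y_i-\mu_i$.

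Let $\mathcal D$ be generated by all $(X_i,Z_i)$ and by any independent random seed or pilot sample. A quantity is *outcome-blind* if it is $\mathcal D$-measurable.

**Assumption 1 (Overlap and outcome noise).** For some $\eta\in(0,1/2)$, almost surely,
$$\eta\le P(Z=1\mid X)\le1-\eta,\qquad E(|\varepsilon|\mid X,Z)\ge\eta,\qquad E(\varepsilon^2\mid X,Z)\le1/\eta .$$

Binary outcomes are allowed. We assume neither unconfoundedness nor a correct model.

### 2.2 Scores and shared neighbors

A *score* is a map $s$ from covariates to $\mathbb R^d$. Write $r=n^{-1/d}$, the order of the distance between neighboring scores, and $Q=[0,1]^d$.

**Assumption 2 (Score class).** Fitted scores belong to a nonrandom class $\mathcal S_n$ such that: (a) for each $s\in\mathcal S_n$, the law of $s(X)$ is at least $\eta$ times Lebesgue measure on $Q$; and (b) $\mathcal S_n$ is covered by $e^{o(n)}$ supremum-norm balls of radius $r$ with centers in $\mathcal S_n$.

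After rescaling, $Q$ can be any cube on which the score density is bounded below. Part (b) allows bounded Lipschitz parametrizations with $o(n/\log n)$ parameters, fitted to the sample in any way. For two scores and a fresh draw $X$, define
$$\Gamma(s,s')=n\sup_{x,x'\in\mathbb R^d}P\{|s(X)-x|\le r,\ |s'(X)-x'|\le r\}.$$
This bounds the expected number of units that are neighbors of a given unit under both scores. It can be small even when $s-s'$ tends to zero.

### 2.3 Matched analyses

An *analysis* is a score $s\in\mathcal S_n$ together with a vector $w\in\mathbb R^n$ that is nonnegative on treated units and nonpositive on controls. Its estimate is $\hat\tau=\langle w,Y\rangle$. Its *imbalance* is
$$\Delta(s,w)=r^{-1}\sup_f\sum_iw_if\{s(X_i)\},$$
where $f$ ranges over 1-Lipschitz functions that vanish outside $Q$.

A matching places mass $\pi_{il}\ge0$ on treated–control pairs $(i,l)$, with total mass one, and sets $w_i=\sum_l\pi_{il}$ and $w_l=-\sum_i\pi_{il}$. In that case
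$$\Delta(s,w)\le n^{1/d}\sum_{i,l}\pi_{il}\,|s(X_i)-s(X_l)|.\tag{1}$$
A mean matched distance of at most $Ln^{-1/d}$ therefore gives imbalance at most $L$.

A list of analyses $(s_j,w_j)$, $j\le K$, is *$(A,L,\kappa)$-admissible* if, for all $j\ne j'$:

- **(a)** $n\|w_j\|_2^2\le A$, and $w_{ji}\ge1/(An)$ for all but at most $\kappa n$ treated units;
- **(b)** $\Delta(s_j,w_j)\le L$;
- **(c)** $\Gamma(s_j,s_{j'})\le\kappa$.

Condition (a) requires an effective sample size of order $n$ and the retention of most treated units. Condition (b) requires close matches. Condition (c) concerns only the fitted scores.

## 3 The Trade-off Between Close Matching and Stability

### 3.1 A lower bound for all procedures

**Theorem 1 (One or two scores).** Let $d\in\{1,2\}$, let Assumptions 1 and 2 hold, and fix $A,L\ge1$. For a constant $C_0$ depending only on $\eta$ and $A$, set
$$\delta=\begin{cases}(C_0L)^{-1},&d=1,\\ \exp(-C_0L^2),&d=2,\end{cases}\qquad\kappa=\delta^{12}.$$
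On $\mathcal D$-measurable events whose probability tends to one, the following hold for all lists of size $2\le K\le e^{\kappa n}$.

**(i) Weights.** If the list is $(A,L,\kappa)$-admissible, then for each $j$ we have $\|w_j-w_{j'}\|_1\ge\delta$ for all but at most $\delta^{-2}$ indices $j'$.

**(ii) Estimates.** Let $F$ be the event that the list is admissible but at least one of the inequalities
$$\max_j\langle w_j,\varepsilon\rangle\ge\delta\sqrt{\frac{\log K}n},\qquad\min_j\langle w_j,\varepsilon\rangle\le-\delta\sqrt{\frac{\log K}n}\tag{2}$$
fails. If the list is outcome-blind, then $P(F\mid\mathcal D)\le(\delta^2\log K)^{-1}$.

**(iii) Prognostic scores fitted in the sample.** Suppose instead that the list uses the outcomes only through the least squares coefficient of $Y$ on a fixed bounded vector $T(X,Z)\in\mathbb R^{k_0}$ with $E(TT^\top)$ nonsingular. If $\varepsilon$ has a bounded conditional density, then
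$$P(F\mid\mathcal D)\le C_1(\delta^2\log K)^{-2/(k_0+2)}.$$
The constant $C_1$ also depends on the density bound and the law of $T$.

The terms $\langle w_j,\mu\rangle$ cannot cancel this spread. Let $m$ be their median, and apply (2) separately to the half of the list above $m$ and the half below it. The estimates then extend at least $\delta\sqrt{\log(K/2)/n}$ on both sides of $m$. In particular, one of them is that far from the true effect, whatever its value.

The dimension enters for the following reason. A region holding $B$ units has a chance excess of treated units of order $\sqrt B$. Short matches can carry only about $LB^{1-1/d}$ units across its boundary, and the weights must absorb the rest. For $d=1$ the excess dominates once $B\gg L^2$. For $d=2$ the two orders tie, but summing over scales favors the excess by a factor $\sqrt{\log B}$. The weights must therefore follow local treatment noise, which changes when the neighborhoods change.

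### 3.2 Sharpness and the critical dimension

Let $X=(S_1,\dots,S_K)$ have independent components that are uniform on $Q$, and put $s_j(X)=S_j$. Let $Z$ be a fair coin and $Y$ standard normal, with $X,Z,Y$ independent. Assumptions 1 and 2 hold with $\eta=1/3$.

**Theorem 2 (Converse).** In this model, fix $K\ge2$ and $L\ge L_0$. The constants $L_0,c,C$ depend only on $d$.

**(i)** For $d\le2$, there is an outcome-blind list that, with probability tending to one, is $(64,L,\kappa)$-admissible for the $\kappa$ of Theorem 1 and satisfies
$$P\left\{\max_{j,j'}|\hat\tau_j-\hat\tau_{j'}|\le\bar\delta\sqrt{\frac{\log K}n}\ \middle|\ \mathcal D\right\}\ge1-\frac2K,\qquad\bar\delta=\begin{cases}C/L,&d=1,\\Ce^{-cL^2},&d=2.\end{cases}$$

**(ii)** For $d\ge3$, there is an outcome-blind list whose $K$ estimates are identical. For every $\kappa>0$, it is $(64,L,\kappa)$-admissible with probability tending to one.

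## 4 Applications to Survey Observational Studies

### 4.1 Standard matching procedures

Let $U$ be a bounded vector of covariates that includes a constant, with $E(UU^\top)$ nonsingular. Let $V\in[-1,1]^p$ consist of further *pure-noise* covariates. They are independent and identically distributed, with mean zero and a fixed bounded density, and they are independent of all other variables, including $W$.

For $S\subseteq\{1,\dots,p\}$, fit a logistic regression of $Z$ on $(U,V_S)$, either always with or always without survey weights. Denote the coefficients by $(\hat\alpha_S,\hat\gamma_S)$, with $\hat\gamma_S$ zero outside $S$. Let $\hat\beta$ be the least squares coefficient of $Y$ on $U$ among controls. Write $\alpha^*$ and $\beta^*$ for the limits of $\hat\alpha_\emptyset$ and $\hat\beta$. The single and double scores are
$$s=\alpha^\top U+\gamma^\top V\quad(d=1),\qquad s=(\alpha^\top U+\gamma^\top V,\ \beta^\top U)\quad(d=2).$$

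**Assumption 3 (Score models).** Survey weights are bounded above and away from zero. For $\gamma=0$, uniformly over $(\alpha,\beta)$ near $(\alpha^*,\beta^*)$, the score has a density that is bounded above everywhere and bounded below on a fixed ball.

The density condition holds if the nonconstant coordinates of $U$ have a bounded density that is bounded below on some ball, and the $d$ limiting slope vectors are linearly independent.

Let $\mathcal S_n$ consist of the scores with $(\alpha,\beta)$ in this neighborhood and $\|\gamma\|_1$ below a small constant. After a fixed shift and rescaling, Assumption 2 holds with $\eta$ free of $p$. We consider two procedures for the population average treatment effect on the treated (PATT).

- **(P1)** Match each treated unit to its $M$ nearest controls with replacement, with $M$ fixed. Divide its normalized survey weight among them, equally or in proportion to their survey weights. Coordinates are standardized, the propensity may be on the logit or probability scale, and ties are broken by closeness of row indices. For $d=2$ this includes the WDSM matching estimator of [10].
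- **(P2)** For $d=1$, use greedy or optimal pair matching without replacement, each control taking its partner's weight. Here we also assume $P(Z=1\mid X)\le1/2-\eta$.

**Proposition 1 (Standard procedures match closely).** Under Assumptions 1 and 3, there are constants $A$ and $L$, free of $p$, with the following property. With probability tending to one, (P1) and (P2) satisfy (a) with $\kappa=0$ and (b), simultaneously for all $s\in\mathcal S_n$. For $d=2$, the right side of (1) is also at most $L$.

### 4.2 Irrelevant covariates

**Theorem 3 (Specification search).** Let $d\le2$ and let Assumptions 1 and 3 hold. Consider any procedure whose $2^p$ analyses $(s_S,w_S)$ satisfy (a) and (b) with probability tending to one, where $A$ and $L$ are free of $p$ and $\kappa,\delta$ are as in Theorem 1. Suppose that either

- the procedure is outcome-blind, with any prognostic coefficient estimated consistently from a pilot sample; or
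- it uses the outcomes only through $\hat\beta$, and $\varepsilon$ has a bounded conditional density.

Let $m$ be a median of the values $\langle w_S,\mu\rangle$. Then
$$\lim_{p\to\infty}\liminf_{n\to\infty}P\left\{\max_S\hat\tau_S\ge m+\frac\delta4\sqrt{\frac pn},\quad\min_S\hat\tau_S\le m-\frac\delta4\sqrt{\frac pn}\right\}=1.$$

By Proposition 1, this covers (P1) and (P2). If the reported standard errors are of order $n^{-1/2}$, some specification rejects the true effect with $|t|$ at least a constant times $\sqrt p$. For outcome-blind weights and sub-Gaussian noise, a union bound shows that $\max_S|\langle w_S,\varepsilon\rangle|$ has exactly the order $\sqrt{p/n}$.

Appendix A.5 extends the conclusion to regression bias correction and to the population average treatment effect. It also shows that, for WDSM with a correct prognostic model, $m$ can be replaced by the PATT after reducing the constant. False significance is then available in both directions.

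**Proposition 2 (Stable procedures).** Under Assumptions 1 and 3, fix $p$.

**(i)** The $2^p$ normalized inverse probability weighting estimates of the PATT agree up to $o_P(n^{-1/2})$.

**(ii)** Let $d\ge3$. Apply (P1) to the fitted propensity score and a fixed bounded vector $\phi(X)\in\mathbb R^{d-1}$, where $(\alpha^{*\top}U,\phi(X))$ has a bounded density. Then $n\|w_S-w_\emptyset\|_2^2\to0$ in probability for every $S$. If $E(Y\mid X,Z=0)$ is linear in $U$, the corrected estimates $\sum_iw_{Si}(Y_i-\hat\beta^\top U_i)$ agree up to $o_P(n^{-1/2})$.

### 4.3 Nearby fits and replicate weights

With one score, no extra covariates are needed.

**Corollary 1 (One score).** Let $d=1$ and $p=0$, and let Assumptions 1 and 3 hold. Suppose $U$ has at least two nonconstant coordinates, and that its nonconstant coordinates have a bounded joint density. For (P1) and (P2) there are constants $c>0$ and $K_0$ such that each of the following holds with probability tending to one.

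**(i)** The estimates obtained from coefficients within $n^{-7/12}$ of $\hat\alpha_\emptyset$ have range at least $c\sqrt{\log n/n}$.

**(ii)** Fix $K\ge K_0$ and divide the rows into $K$ groups of nearly equal size. Let $\hat\tau_j$ be obtained by omitting group $j$, refitting and rematching. The jackknife variance estimator $\hat V=\frac{K-1}K\sum_j(\hat\tau_j-\bar\tau)^2$ satisfies
$$E(\hat V\mid\mathcal D)\ge cK/n .$$

Relative to a variance of order $1/n$, the jackknife is thus too large on average by a factor at least proportional to the number of replicates. The bootstrap failure found by Abadie and Imbens [19] has a different cause, since it occurs without any refitting.

## 5 Discussion

Close matching on one or two estimated scores is incompatible with stability across equivalent specifications. No outcome-blind algorithm or placement of survey weights removes this conflict. A second score weakens the lower bound from polynomial to exponentially small in the matching distance, and a third removes it.

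These results do not contradict limit theorems for a prespecified model [5,9,10]. They show that prespecification must cover details that are asymptotically irrelevant for weighting. Where that is impractical, Theorem 2 and Proposition 2 point to looser matches, weighting, or a third continuous matching variable with bias correction.

The results have limitations. We treat sampled units as independent, as in [10], so multistage dependence is not covered. The constants are not optimized and may be very small when $d=2$. The theorems give the growth in $p$ and $K$, but not the size of the effect in a particular study.

## Appendix A. Technical details

Constants $c,C>0$ may change from line to line. They never depend on $n$, $K$ or $p$, and in A.1–A.3 they do not depend on $L$. Put $\lambda(B)=\sqrt B$ for $d=1$, $\lambda(B)=\sqrt{\log B}$ for $d=2$, and $\lambda(B)=1$ for $d\ge3$. Besides the McDiarmid and Efron–Stein inequalities, we use four known results.

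**(F1) Optimal matching** [16,20,21]. Let $P_N,P_N'$ be the empirical measures of independent uniform samples of size $N\ge2$ from $Q$, and let $\mathcal W_1$ be the Wasserstein distance. Then $E\mathcal W_1(P_N,\mathrm{Unif})\le C\lambda(N)N^{-1/d}$. For $d\le2$, also $E\mathcal W_1(P_N,P_N')\ge c\lambda(N)N^{-1/d}$.

**(F2) Bernoulli processes** [22, Chapter 6]. Let $\xi$ have independent fair signs as coordinates. If $t_1,\dots,t_N$ satisfy $\|t_j-t_{j'}\|_2\ge a$ for $j\ne j'$ and $\|t_j\|_\infty\le b$, then
$$E\max_j\langle t_j,\xi\rangle\ge c\min(a\sqrt{\log N},\,a^2/b).$$
Applying a 1-Lipschitz function to every coordinate of the $t_j$ does not increase this expected maximum.

**(F3) Projections** [23]. If a random vector has independent coordinates with densities at most $D$, its orthogonal projection on any $k$-dimensional subspace has density at most $(CD)^k$.

**(F4) Stone's lemma** [24, Chapters 5 and 11]. Among points in $\mathbb R^d$, with ties broken by closeness of indices, each point is one of the first $k$ neighbors of at most $C_dk$ others.

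### A.1 Separation of the weights

**Lemma A1.** In the setting of Theorem 1, choose $\ell$ with $\lambda(\ell^d)=C_2L$, where $C_2=C_2(\eta,A)$ is large. Put $\delta_0=L/(2\ell)$, and let $\kappa\le c\ell^{-6}$. On $\mathcal D$-measurable events whose probability tends to one, every admissible list satisfies
$$\#\{j':\|w_j-w_{j'}\|_1\le\delta_0\}\le2A/\delta_0^2\quad\text{for each }j.$$

*Proof.* Write $B=\ell^d$. Replace each score by a center from Assumption 2(b). Its imbalance increases by at most $\|w\|_1\le\sqrt A$. A ball of radius $2r$ is covered by $C$ balls of radius $r$, so $\Gamma$ increases by at most a constant factor. It therefore suffices to treat the $e^{o(n)}$ centers, with $\Delta\le L+\sqrt A$ and $\Gamma\le C\kappa$.

*Step 1: symmetric treatment noise.* Represent $Z_i=1\{\zeta_i\le P(Z=1\mid X_i)\}$ with independent uniform $\zeta_i$, and put
$$a_i=1\{\zeta_i\le\eta\}-1\{\zeta_i>1-\eta\}.$$
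The $a_i$ are independent, symmetric, and independent of $\mathbf X=(X_1,\dots,X_n)$. Moreover $a_i=1$ implies $Z_i=1$, and $a_i=-1$ implies $Z_i=0$. Hence $a_iw_i\ge0$ in every analysis.

*Step 2: a local test function.* Fix a center $s$ and write $s_i=s(X_i)$. Place $\lfloor1/(\ell r)\rfloor^d$ disjoint cubes of side $\ell r$ in $Q$. For large $n$ there are at least $n/(2B)$ of them. For each cube $b$ containing at most $8B$ scores, maximize
$$r^{-1}\sum_{i:s_i\in b}a_if(s_i)$$
over 1-Lipschitz $f$ vanishing outside $b$.

The feasible vectors $(f(s_i)/r)_{s_i\in b}$ form a compact, convex, symmetric set. Let $(g_i)_{s_i\in b}$ be the maximizer of least Euclidean norm, and set $g_i=0$ for all units not in such a cube. Then $|g_i|\le\ell/2$. Given $\mathbf X$, the value $g_i$ is an odd function of the $a_l$ in its own cube.

The functions for different cubes sum to a 1-Lipschitz function vanishing outside $Q$. Therefore
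$$\langle w,g\rangle\le\Delta(s,w).\tag{A1}$$

Define $h_i=E(g_i\mid\mathbf X,a_i=1)$. By oddness, $E(g_i\mid\mathbf X,a_i)=h_ia_i$. Optimality gives $\langle a-a',g(a)-g(a')\rangle\ge0$, so $g_i$ is nondecreasing in $a_i$. It follows that $0\le h_i\le\ell/2$. Put
$$u_i=g_i-h_ia_i,\qquad H=\sum_ih_i1\{a_i=1\}.$$
Then $|u_i|\le\ell$, $E(u_i\mid\mathbf X,a_i)=0$ and $2EH=E\langle a,g\rangle$.

*Step 3: the mean of $H$.* At least half of the cubes have probability at most $4B/n$. Fix such a cube $b$, and let $b^\circ$ be the concentric cube with one third of its side.

By Assumption 2(a), we can flag each unit independently, with probability $\eta B/(3^dn)$, so that flagged scores are uniform on $b^\circ$. By Markov's inequality, $b$ holds at most $8B$ scores with probability at least $1/2$. For $B$ above a constant, Chebyshev's inequality shows that at least $N=\lceil\eta^23^{-d}B\rceil$ flagged units have $a_i\ne0$ with probability at least $3/4$. Both events occur with probability at least $1/4$.

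Condition on membership in $b$, on the flags and on the $|a_i|$, and suppose both events occur. Keep the first $N$ flagged units with $a_i\ne0$. By Jensen's inequality, replacing all other $a_i$ by zero can only lower the expected maximum for $b$.

A 1-Lipschitz function that vanishes at the center of $b$ has absolute value at most $\ell r/3$ on $b^\circ$. Clipping it to $\pm\operatorname{dist}(\cdot,b^c)$ makes it feasible without changing it on $b^\circ$. Kantorovich duality, symmetrization and (F1) now bound the conditional expected maximum below by
$$c\,\ell N^{1-1/d}\lambda(N)\ge cB\lambda(B).$$
Summing over the cubes gives $EH\ge2c_1n\lambda(B)$, with $c_1=c_1(\eta)>0$.

*Step 4: near orthogonality.* Let $u,u'$ correspond to centers with $\Gamma(s,s')\le C\kappa$. If the two cubes containing unit $i$ share no other unit, then $u_i$ and $u_i'$ are independent and centered given $(\mathbf X,a_i)$. Covering the cubes by balls of radius $r$ shows that they share another unit with probability at most $C\ell^{2d}\kappa$. Hence, for a small enough constant in $\kappa\le c\ell^{-6}$,
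$$E\langle u,u'\rangle\le C\ell^{2d+2}\kappa n\le n/(16A).$$

Changing one pair $(X_i,a_i)$ affects at most two cubes per score, and so at most $18B$ entries of each of $h,u,u'$. Thus $H$ and $\langle u,u'\rangle$ have bounded differences, with bounds free of $n$. McDiarmid's inequality and a union bound over $e^{o(n)}$ pairs give, with probability tending to one,
$$H\ge c_1n\lambda(B),\qquad\langle u,u'\rangle\le n/(8A),\tag{A2}$$
for all centers and all such pairs. We take as our event that (A2) holds for some vector $a\in\{-1,0,1\}^n$ with $a_i(2Z_i-1)\ge0$ for all $i$. This event is $\mathcal D$-measurable, and the rest of the proof is deterministic.

*Step 5: counting nearby weights.* By condition (a), the inequality $a_iw_i\ge0$ and the choice of $C_2$,
$$\sum_iw_ih_ia_i\ge\frac{H-\kappa n\ell}{An}\ge\frac{c_1C_2L-1}A\ge2L+\sqrt A.$$
Subtracting this from (A1) gives $\langle w_j,u_j\rangle\le-L$, where $u_j$ now denotes the vector for the $j$th score.

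Fix $j$, and let $J$ be the set of $j'$ with $\|w_j-w_{j'}\|_1\le\delta_0$. For $j'\in J$ we have $\langle w_j,u_{j'}\rangle\le-L+\ell\delta_0=-L/2$. Summing over $J$ and using Cauchy–Schwarz and (A2),
$$\frac{|J|^2L^2}4\le\frac An\Big\|\sum_{j'\in J}u_{j'}\Big\|_2^2\le A\ell^2|J|+\frac{|J|^2}8 .$$
Since $L\ge1$, this gives $|J|\le8A\ell^2/L^2=2A/\delta_0^2$. ∎

### A.2 Proof of Theorem 1

We have $\ell=C_2^2L^2$ for $d=1$ and $\ell=\exp(C_2^2L^2/2)$ for $d=2$. Taking $C_0$ large ensures $\delta\le c\delta_0$ and $\kappa=\delta^{12}\le c\ell^{-6}$, for any prescribed small $c$. Part (i) follows from Lemma A1.

*Part (ii).* Condition on $\mathcal D$ and suppose the list is admissible. We may assume $\delta^2\log K\ge1$. Greedy selection and Lemma A1 give a sublist of size $N\ge\delta^2K\ge\sqrt K$ whose weights are pairwise more than $\delta_0$ apart in $\ell_1$.

Clip every coordinate to $[-b,b]$, where $b=A/(n\delta_0)$. Since $(|x|-b)_+\le x^2/(4b)$, each vector moves by at most $\delta_0/4$ in $\ell_1$. The clipped vectors are therefore at least $\delta_0/(2\sqrt n)$ apart in $\ell_2$. Also $\log N\le\kappa n\le\delta_0^4n/(4A^2)$. By both parts of (F2), the maximum over the sublist satisfies
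$$E\max_j\langle w_j,\xi\rangle\ge m_0:=c\delta_0\sqrt{\log K/n}.$$
By the Efron–Stein inequality, its variance is at most $2A/n$.

We now couple the signs to the outcomes, independently over $i$, by
$$P(\xi_i=1\mid\varepsilon_i)=\frac12+\frac{\eta\,(\operatorname{sgn}\varepsilon_i-E\operatorname{sgn}\varepsilon_i)}{4E|\varepsilon_i|}.$$
The signs are fair, $E(\varepsilon_i\mid\xi_i)=\eta\xi_i/2$, and $\operatorname{Var}(\varepsilon_i\mid\xi_i)\le2/\eta$. Let $j^*$ maximize $\langle w_j,\xi\rangle$. Split the rows into halves $I_1,I_2$ and write
$$\langle w_{j^*},\varepsilon\rangle=\frac\eta2\langle w_{j^*},\xi\rangle+R_1+R_2,\qquad R_k=\sum_{i\in I_k}w_{j^*i}\Big(\varepsilon_i-\frac\eta2\xi_i\Big).$$
Given $\xi$, each $R_k$ is centered with variance at most $2A/(\eta n)$. By Chebyshev's inequality, each of the events
$$\langle w_{j^*},\xi\rangle<m_0/2,\qquad|R_1|>\eta m_0/16,\qquad|R_2|>\eta m_0/16\tag{A3}$$
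has probability at most $C/(\delta_0^2\log K)$. Outside them,
$$\langle w_{j^*},\varepsilon\rangle\ge\eta m_0/8\ge\delta\sqrt{\log K/n}.$$
The same argument applies to the vectors $-w_j$. Since $\delta\le c\delta_0$, this proves (ii).

*Part (iii).* Restrict further to the event that the Gram matrix of $T$ on each half has eigenvalues between $cn$ and $Cn$. With $G=\sum_iT_iT_i^\top$, the list is a function of $\mathcal D$ and
$$\hat t=\sqrt n\,G^{-1}\sum_iT_i\varepsilon_i,\qquad E|\hat t|^2\le C.$$
Given $\xi$, the $\varepsilon_i$ are independent, and their density bound at most doubles. Apply (F3) to either half. It shows that $\hat t$ has density at most $C$ given $\xi$ and the errors on the other half.

For fixed $t$, let $F_t$ be one of the events (A3) for the list at $t$, taken to be empty if that list is not admissible. This event depends only on $\xi$ and the errors on one half. Hence, for $R\ge1$,
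$$P(F_{\hat t})\le P(|\hat t|>R)+C\int_{|t|\le R}P(F_t)\,dt\le\frac C{R^2}+\frac{CR^{k_0}}{\delta^2\log K}.$$
Take $R=(\delta^2\log K)^{1/(k_0+2)}$ and sum over the three events and both signs. ∎

The proofs of (ii) and (iii) use only $n\|w_j\|_2^2\le A$ and the $\ell_1$ separation of the weights.

### A.3 Proof of Theorem 2

Condition (c) holds for large $n$, because $\Gamma(s_j,s_{j'})\le C/n$.

*Part (i).* Let $B$ be a large constant. For each score, partition $Q$ into $\lfloor(n/B)^{1/d}\rfloor^d$ equal cubes. Call a cube $b$ *good* if its treated and control counts $n_{1b},n_{0b}$ both lie in $[B/4,B]$. In good cubes, give treated units weight $2/n$ and controls weight $-2n_{1b}/(n\,n_{0b})$. Give all other units weight zero. Then $n\|w_j\|_2^2\le64$.

Let $D_b$ be the $\mathcal W_1$ distance between the treated and control empirical distributions in $b$. Binomial tail bounds, (F1) and $E(n_{1b}-n_{0b})^2\le2B$ give, respectively,
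$$E\,\#\{\text{units outside good cubes}\}\le Cne^{-cB},$$
$$E\sum_{b\text{ good}}\frac{n_{1b}D_b}r\le Cn\lambda(B),\qquad E\sum_{b\text{ good}}\frac{(n_{1b}-n_{0b})^2}{n_{0b}}\le\frac{Cn}B .$$
All three statistics have bounded differences, so each lies within $o_P(n)$ of its mean. Put $w_i^\circ=2(2Z_i-1)/n$. With probability tending to one, for all $j$,
$$\Delta(s_j,w_j)\le C\lambda(B),\qquad n\|w_j-w^\circ\|_2^2\le C/B.$$

Choose $B$ so that $C\lambda(B)=L$. The dropped fraction $Ce^{-cB}$ is then below $\kappa$ for $L\ge L_0$, so the list is admissible. Given $\mathcal D$, each $\langle w_j-w^\circ,Y\rangle$ is centered normal with variance at most $C/(nB)$. A union bound gives the claim with $\bar\delta=CB^{-1/2}$.

*Part (ii).* Use the difference in sample means for every $j$. Condition (a) holds with probability tending to one. By (F1), the two arms have expected $\mathcal W_1$ distance at most $Cn^{-1/d}$ under each score. By McDiarmid's inequality given the treatments, the deviation from the mean is $O_P(n^{-1/2})=o_P(n^{-1/d})$. This gives (b). ∎

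### A.4 Proof of Proposition 1

With probability tending to one, treated weights lie between $c/n$ and $C/n$, and the standardizing factors lie in a fixed compact subset of $(0,\infty)$. Matching distances are then comparable to distances in $s$.

Condition on $\mathbf X$. As the coefficients and standardizing factors vary, the units' rankings of their neighbors take only polynomially many values in $n$. Indeed, the distance comparisons are definable in the real exponential field, so they form a Vapnik–Chervonenkis class [25,26], and Sauer's lemma applies. The same holds for the ordering of the scores when $d=1$.

*Reuse.* For a treated unit $i$, let $k_i$ be the position of its $M$th control in its ranking of all other units. Put $N_k=\#\{i:k_i\ge k\}$. For fixed rankings, overlap gives $EN_k\le Cne^{-ck}$. By (F4), changing one treatment changes $N_k$ by at most $Ck$. McDiarmid's inequality, Markov's inequality and a union bound give, with probability tending to one and for all rankings,
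$$N_k\le Cne^{-ck}+kn^{2/3},\qquad N_k=0\ \text{ for }k>(\log n)^2.\tag{A4}$$

Let $v_l$ count the uses of control $l$, and let $v_{lk}$ count those by units with $k_i=k$. Then $v_{lk}\le Ck$ and $\sum_lv_{lk}\le MN_k$. For $q\in\{2,4\}$, the triangle inequality yields
$$\|v\|_q\le C\sum_k(k^{q-1}N_k)^{1/q}\le Cn^{1/q},\qquad\text{so}\qquad\|w\|_q\le Cn^{1/q-1}.\tag{A5}$$
This proves (a) for (P1) in every dimension. For (P2), condition (a) is immediate.

*Distances for $d\ge2$.* Let $\rho_{ik}$ be the distance from unit $i$ to its $k$th neighbor. The open balls of radii $\rho_{ik}/2$ cover no point more than $k$ times. Otherwise the center of the largest covering ball would have $k$ strictly closer neighbors. The balls lie in a bounded set, so $\sum_i\rho_{ik}^d\le Ck$. Hölder's inequality and (A4) give
$$\sum_{i:Z_i=1}\rho_{ik_i}\le\sum_kN_k^{1-1/d}(Ck)^{1/d}\le Cn^{1-1/d}.\tag{A6}$$
With (1), this proves (b).

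*Distances for $d=1$.* Sort the units by score. For the $t$th gap between consecutive distinct scores, let $x_t$ be the length of its intersection with $Q$. Let $y_t$ count the treated units with a match across it. Then
$$\Delta(s,w)\le C\sum_tx_ty_t.$$
By Cauchy–Schwarz, it suffices to show $\sum_ty_t^2\le Cn$ and $\sum_tx_t^2\le C/n$.

Call a run of consecutive units *exceptional* if it has fewer than $M$ controls, under (P1), or at least as many treated units as controls, under (P2). We claim that $y_t$ is at most twice the length of the longest exceptional run touching gap $t$.

Under (P1), the run from a treated unit to a gap that its match crosses is exceptional, which proves the claim. Under (P2), no unmatched control is strictly closer to a treated unit than its partner is. Consider the open interval between the nearest unmatched controls on the two sides of the gap, unbounded on a side that has none. It contains the treated member of every pair crossing the gap. Every control in it is matched to a treated unit in it. Its units therefore form an exceptional run, and the claim follows.

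A run of length $k$ is exceptional with probability at most $Ce^{-ck}$, and one treatment affects at most $k$ such runs. The number $N_k'$ of exceptional runs of length $k$ thus also obeys (A4). Hence
$$\sum_ty_t^2\le4\sum_k(k+1)k^2N_k'\le Cn.$$

For the $x_t$ we use the randomness of $\mathbf X$. Take polynomially many centers that cover $\mathcal S_n$ within $1/n$. For each center, count the empty intervals in a grid of spacing $k/n$ in $Q$. The count has mean at most $ne^{-\eta k}$ and changes by at most one when a unit changes. It therefore obeys (A4), uniformly over centers. A gap with $x_t\ge(2k+3)/n$ contains a grid interval that is empty for the corresponding center, and different gaps contain different intervals. Summing over $k$ gives $\sum_tx_t^2\le C/n$. ∎

### A.5 Proof of Theorem 3 and its extensions

Consider two scores with propensity coefficients $(\alpha,\gamma)$ and $(\alpha',\gamma')$. On the event in the definition of $\Gamma$, the variable $(\gamma-\gamma')^\top V$ lies in a fixed interval of length $C(r+|\alpha-\alpha'|)$. By (F3), its density is at most $C/|\gamma-\gamma'|$. Given $V$, the probability that $|s(X)-x|\le r$ is at most $C/n$. Therefore
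$$\Gamma(s,s')\le C\,\frac{r+|\alpha-\alpha'|}{|\gamma-\gamma'|}.\tag{A7}$$

Because $V$ is independent and centered, every logistic fit converges to $(\alpha^*,0)$, and its limiting Hessian has no cross terms involving $V$. The usual estimating-equation expansion gives, for fixed $p$,
$$\hat\alpha_S-\hat\alpha_\emptyset=o_P(n^{-1/2}),\qquad\sqrt n\,\hat\gamma_S=(G_{nk}1\{k\in S\})_{k\le p}+o_P(1).\tag{A8}$$
Here $(G_{nk})_{k\le p}$ converges in law to $N(0,\sigma^2I_p)$, with $\sigma^2>0$ free of $p$.

Choose $c$ with $P\{|N(0,\sigma^2)|\le c\}=1/16$. With probability tending to one, as $n\to\infty$ and then $p\to\infty$, at most $p/8$ of the $|G_{nk}|$ are below $c$. In that case any two subsets differing in at least $p/4$ elements have $|\hat\gamma_S-\hat\gamma_{S'}|\ge c\sqrt{p/n}$. Since $r\le n^{-1/2}$ for $d\le2$, (A7) gives
$$\Gamma(s_S,s_{S'})\le C/\sqrt p\le\kappa$$
for all such pairs once $p$ is large.

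At least $2^{p-1}$ subsets have $\langle w_S,\mu\rangle\ge m$. By Hoeffding's inequality, a Hamming ball of radius $p/4$ contains at most $2^pe^{-p/8}$ subsets. For large $p$, greedy selection thus finds $K=\lceil e^{p/16}\rceil$ of these subsets that are pairwise at least $p/4$ apart. They form an admissible list that uses the outcomes at most through $\hat\beta$.

Apply Theorem 1(ii), or Theorem 1(iii) with $T=(1-Z)U$. Since $\sqrt{\log K}\ge\sqrt p/4$, this gives the bound on the maximum. The subsets with $\langle w_S,\mu\rangle\le m$ give the bound on the minimum. ∎

*Extensions.* The $O_P$ bounds below are uniform in $S$, with limiting size free of $p$. Such terms only reduce the constant in Theorem 3.

1. *Bias correction.* For (P1) with $d=2$, a correction $\sum_iw_i\hat f\{s(X_i)\}$ with bounded Lipschitz constant is $O_P(n^{-1/2})$ by (A6). For either $d$, a linear correction $\sum_iw_i\hat\beta^\top U_i$ equals $\sum_iw_iE(\hat\beta\mid\mathcal D)^\top U_i+O_P(n^{-1/2})$. Its first term can be absorbed in $\langle w,\mu\rangle$, and so in the definition of $m$.

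2. *Centering at the PATT.* Suppose the PATT is identified, $EY^2<\infty$, and $E(Y\mid X,Z=0)=\beta^{*\top}U$. For (P1) with $d=2$, the term $\langle w_S,\mu\rangle$ is the survey-weighted mean of the conditional effects among treated units, plus $\sum_{i,l}\pi_{il}\beta^{*\top}(U_i-U_l)$. By (A6), the last sum has absolute value at most $Cn^{-1/2}+C|\hat\beta-\beta^*|$. For the in-sample $\hat\beta$, it follows that $m=\tau_{\rm PATT}+O_P(n^{-1/2})$.

3. *The population average effect.* Here (P1) matches in both directions. The control weights are a term common to all $S$ plus a common multiple, bounded below, of the PATT control weights. The PATT treated weights do not vary with $S$. So the $\ell_1$ separation is preserved up to a constant, and (A5) applies to both directions. The remark ending A.2 gives the conclusion, with $T=(ZU,(1-Z)U)$.

### A.6 Proof of Proposition 2

*Part (i).* The estimator depends on the fit through
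$$\frac{\sum_i(1-Z_i)W_ie^{\alpha^\top U_i+\gamma^\top V_i}Y_i}{\sum_i(1-Z_i)W_ie^{\alpha^\top U_i+\gamma^\top V_i}}.$$
Its gradient converges uniformly near $(\alpha^*,0)$ to a continuous limit. The $\gamma$ component of that limit vanishes at $(\alpha^*,0)$, because $V$ is independent and centered. The mean value theorem and (A8) give the claim.

*Part (ii).* The matching coordinates differ from their nonrandom limits by $O_P(n^{-1/2})=o_P(r)$, uniformly over units. In the limiting coordinates, let $\rho_i\le\rho_i'$ be the distances from treated unit $i$ to its $M$th and $(M+1)$th controls.

For $t\le1\le R$, the bounded density and a count of triples give
$$E\,\#\{i:\rho_i\le Rr,\ \rho_i'-\rho_i\le tr\}\le CnR^{2d-1}t.$$
By (A6), at most $Cn/R$ units have $\rho_i>Rr$. With probability tending to one, all remaining treated units keep their matched sets under every fit. Letting $t\to0$ and then $R\to\infty$ gives $\|w_S-w_\emptyset\|_1=o_P(1)$.

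Put $z=w_S-w_\emptyset$. By Hölder's inequality and (A5),
$$n\|z\|_2^2\le n\|z\|_1^{2/3}\|z\|_4^{4/3}=o_P(1).$$
The vector $z$ is outcome-blind and supported on controls. The corrected estimates therefore differ by
$$\langle z,\varepsilon\rangle+(\beta^*-\hat\beta)^\top\sum_iz_iU_i=o_P(n^{-1/2}).\qquad∎$$

### A.7 Proof of Corollary 1

For scores with slope vectors $\theta,\theta'$, the event defining $\Gamma$ is an intersection of two slabs. The bounded density and bounded support give
$$\Gamma\le\frac C{n\,|\theta\wedge\theta'|},$$
where $|\theta\wedge\theta'|$ is the area of the parallelogram that the vectors span. The limiting slope is nonzero by Assumption 3.

*Part (i).* Shift the fitted slope by $jn^{-5/6}$ in a perpendicular unit direction, for $1\le j\le K=\lfloor n^{1/4}\rfloor$. Then $\Gamma\le Cn^{-1/6}$ for every pair. By Proposition 1 the list is admissible. Theorem 1(ii), applied on each side of the median, gives the claim.

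*Part (ii).* Apply Proposition 1 to each reduced sample, and give omitted units weight zero. With larger constants $A,L$ that are free of $K$, conditions (a) and (b) hold whenever $K\ge2/\kappa$.

For $j\ne j'$, the difference of the fitted coefficients, multiplied by $\sqrt n$, has a nonsingular normal limit. Hence $n|\theta_j\wedge\theta_{j'}|\to\infty$ in probability, and (c) holds.

By Theorem 1(i), at least $K^2/2$ ordered pairs satisfy $\|w_j-w_{j'}\|_2^2\ge\delta^2/n$. Since $\operatorname{Var}(\varepsilon_i\mid\mathcal D)\ge\eta^2$,
$$E(\hat V\mid\mathcal D)=\frac{K-1}{2K^2}\sum_{j,j'}E\{(\hat\tau_j-\hat\tau_{j'})^2\mid\mathcal D\}\ge\frac{\eta^2\delta^2K}{8n}.\qquad∎$$
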